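\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tp}{\tilde{p}}

\title[Monomial multiples of rational inner functions]
{Monomial multiples of rational inner functions on the tridisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
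Every rational inner function on the tridisk has a monomial multiple in the Schur-Agler class, whatever its degree and its boundary singularities. This fails in four or more variables. As a consequence, every rational inner function on the tridisk has finite Agler norm. For functions of $d$ variables without boundary singularities, a monomial in $d-2$ of the variables suffices.
\end{abstract}

\maketitle

\section{Prologue}

The \emph{Agler norm} of a holomorphic function $f$ on the polydisk $\D^d$ is
\[
\sup \|f(T_1,\dots,T_d)\|,
\]
the supremum being over commuting strict contractions on Hilbert space. The functions of Agler norm at most one form the \emph{Schur-Agler class}. For $d\le2$ the Agler norm is the supremum norm \cite{And}. For $d\ge3$ it can be larger \cite{Var}, even for rational inner functions \cite{GKW}. Knese \cite{Kn11b} found that certain rational inner functions enter the class once they are multiplied by a monomial, which raises the following question.
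\begin{quote}
For which $d$ does every rational inner function on $\D^d$ have a monomial multiple in the Schur-Agler class?
\end{quote}

Functions that are regular on the closed polydisk cause no trouble \cite{GKVW}, so the question concerns boundary singularities. We show that the answer is $d\le3$. This parallels the situation one dimension lower: non-negative trigonometric polynomials are sums of squares in two variables \cite{Sch06}, but not always in three.

\section{Rational inner functions and Agler decompositions}

The reflection of a polynomial $p$ at a multidegree $\mathbf n\ge\deg p$ is $\tp(z)=z^{\mathbf n}\overline{p(1/\bar z)}$. The rational inner functions on $\D^d$ are the quotients $\tp/p$ where $p$ has no zeros in $\D^d$, and $p,\tp$ can be taken coprime \cite{Rud}. Multiplying by a monomial amounts to raising $\mathbf n$.

Let $\cA$ be the cone of expressions
\[
\sum_{j=1}^d(1-|z_j|^2)SOS_j(z),
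\]
where each $SOS_j$ is a finite sum of squared moduli of polynomials. Write $e_j$ for the $j$th unit multi-index.

\begin{theorem}[\cite{CW}, \cite{Kn11a}]\label{cone}
If $p$ has no zeros in $\D^d$, then $\tp/p$ is in the Schur-Agler class if and only if $|p|^2-|\tp|^2\in\cA$. In any such decomposition, the polynomials in $SOS_j$ have degree at most $\mathbf n-e_j$.
\end{theorem}

Building on Kummert's treatment of degree $(1,1,1)$ \cite{Kum}, Knese proved the following.

\begin{theorem}[\cite{Kn11b}]\label{knese}
Suppose $p$ has degree at most $(n,m,1)$ and no zeros on $\cD^3$. Then $z_1^rz_2^s\tp/p$ is in the Schur-Agler class for some $r,s\ge0$. If $m=1$, one can take $r=s=0$.
\end{theorem}

Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman removed the restriction on the degree by means of determinantal representations.

\begin{theorem}[\cite{GKVW}]\label{gkvw}
If $p$ has no zeros on $\cD^d$, then $z^\alpha\tp/p$ is in the Schur-Agler class for some multi-index $\alpha$.
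\end{theorem}

Their proof dilates $p$, so it needs a zero-free closed polydisk. As far as we know, boundary zeros have been handled for $d\ge3$ only in special degrees or special families; see the survey \cite{Kn24}. Our main theorem has no such hypothesis.

\begin{theorem}\label{main}
If $\phi$ is any rational inner function on $\D^3$, then $(z_1z_2z_3)^k\phi$ is in the Schur-Agler class for all large $k$.
\end{theorem}

This answers Problem 4 of \cite{Kn24} in three variables.

\begin{corollary}\label{finite}
Every rational inner function on $\D^3$ has finite Agler norm.
\end{corollary}

We also sharpen Theorems \ref{knese} and \ref{gkvw} in their own setting.

\begin{theorem}\label{regular}
If $d\ge3$ and $p$ has no zeros on $\cD^d$, then the function $(z_1\cdots z_{d-2})^k\tp/p$ is in the Schur-Agler class for all large $k$.
\end{theorem}

The last theorem shows the limits of these results.

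\begin{theorem}\label{examples}
\textup{(a)} For every $d\ge4$ there is a rational inner function on $\D^d$ with no monomial multiple in the Schur-Agler class.

\textup{(b)} For every $k\ge0$ there is a polynomial $p$ of degree $(4,4,1)$, with no zeros on $\cD^3$, such that $(z_1z_2z_3)^k\tp/p$ is not in the Schur-Agler class.
\end{theorem}

Part (b) supplies the example asked for at the end of \cite{Kn11b}, and shows that $k$ cannot be bounded in terms of the degree. Placing such an example in the last three variables shows that $d-2$ cannot be lowered in Theorem \ref{regular}. We do not know whether a power of $z_1$ alone suffices in Theorem \ref{main}.

The proof of Theorem \ref{main} starts by selecting ``half'' of the curve $p=\tp=0$. That choice determines a decomposition on the two-variable slices in each of the three directions. We then show that the three families fit together to first order, and a local-global principle completes the argument.

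Several of the ideas have earlier sources. Halving an intersection is Dixon's method, as in \cite{PV}. The slice decompositions are those of \cite{GW} and \cite{Kn10}, and lurking isometries with parameters appear in \cite{Kum} and \cite{Kn11b}. Self-dual modules are used for related positivity problems in \cite{HK} and \cite{DKMV}. The local-global principle is the pure state method of \cite{BSS}, with multipliers like those of Quillen \cite{Qui}.

\section{Preliminary results}

We use standard facts about depth and coherent sheaves, together with two results on quadratic forms.

\begin{theorem}[Eisenbud-Levine \cite{EL}]\label{el}
Let $f:(\R^2,0)\to(\R^2,0)$ be a polynomial map germ with finite dimensional local algebra $Q$. If a linear functional $\lambda$ on $Q$ is nonzero on the socle, then the form $\lambda(uv)$ is nondegenerate and its signature is $\pm\deg f$.
\end{theorem}

\begin{theorem}[Pfister; see {\cite[Chapter VIII]{Lam}}]\label{pfister}
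Let $\beta$ be a nondegenerate quadratic form over a field of characteristic zero. If $\beta$ has signature zero at every ordering of the field (in particular, if there are none), then an orthogonal sum of copies of $\beta$ is hyperbolic.
\end{theorem}

Next we set up the local-global principle. Fix $e\le d$ and put
\[
S=z_1\cdots z_e,\qquad \Omega=\prod_{j=1}^e(1+|z_j|^2).
\]
Let $R$ be the span of the functions $h\bar g/\Omega^m$, where $m\ge0$ and $h,g\in\C[z_1,\dots,z_e]$ have degree at most $m$ in each variable. This is the complexified coordinate ring of a product of Riemann spheres, so its $*$-homomorphisms to $\C$ are the evaluations at points of $(\PP)^e$. Replacing $\bar z$ by an independent variable $\bar w$ identifies $R$ with the regular functions on the affine variety $\prod(1+z_j\bar w_j)\ne0$ in $(\PP)^e\times(\PP)^e$.

Fix $m$. Suppose that for each $j\le d$ we are given finitely many column vectors $h_{ja}\in\C[z_1,\dots,z_d]^N$ of degree at most $m$ in each of $z_1,\dots,z_e$. Put
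\[
\rho_j=\frac{1-|z_j|^2}{1+|z_j|^2}\quad(j\le e),\qquad \rho_j=1-|z_j|^2\quad(j>e).
\]
Let $\mathsf N$ be the $R$-module generated by the matrices $\rho_jh_{ja}h_{jb}^*/\Omega^m$. Let $\mathsf C\subset\mathsf N$ be the convex cone generated by the matrices
\[
\rho_jhh^*/\Omega^{m+m'},\qquad h=\sum_ac_ah_{ja},
\]
where $m'\ge0$ and $c_a\in\C[z_1,\dots,z_e]$ has degree at most $m'$ in each variable. A \emph{local state at} $\zeta\in(\PP)^e$ is a nonzero Hermitian linear functional $\ell$ on $\mathsf N$ that is non-negative on $\mathsf C$ and satisfies $\ell(af)=a(\zeta)\ell(f)$ for $a\in R$.

\begin{lemma}\label{states}
If $f=f^*\in\mathsf N$ and $\ell(f)>0$ for every local state $\ell$, then $f\in\mathsf C$.
\end{lemma}

\begin{proof}
The coefficient matrix of $\Omega^{m'}$ is positive definite. It follows that $u=\sum\rho_jh_{ja}h_{ja}^*/\Omega^m$ is an order unit: for each self-adjoint $g\in\mathsf N$ we have $cu-g\in\mathsf C$ for large $c$. Likewise, if $s=|h|^2/\Omega^{m'}\in R$, then $c-s$ is a sum of functions of the same type for large $c$. Multiplication by these functions preserves $\mathsf C$.

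Suppose $f\notin\mathsf C$. The functionals with $\ell\ge0$ on $\mathsf C$ and $\ell(u)=1$ form a compact convex set. By the Hahn-Banach and Krein-Milman theorems, it has an extreme point $\ell$ with $\ell(f)\le0$. Since
\[
c\,\ell=\ell(s\,\cdot)+\ell((c-s)\,\cdot),
\]
extremality gives $\ell(s\,\cdot)=\chi(s)\ell$ for a number $\chi(s)\ge0$. The functions $s$ span $R$, so $\chi$ extends to a $*$-homomorphism. Thus $\ell$ is a local state, a contradiction.
\end{proof}

\begin{lemma}\label{absorb}
If $p,q$ are polynomials and $(|p|^2-|q|^2)I_N/\Omega^{m'}\in\mathsf C$ for some $m'$, then $|p|^2-|S^kq|^2\in\cA$ for all large $k$.
\end{lemma}

\begin{proof}
Let $\omega=(2^{-e}\Omega)^k$. Clearing denominators and taking the trace gives $\omega(|p|^2-|q|^2)\in\cA$ for large $k$. Now $\omega$ is a convex combination of terms $|z^\alpha|^2$ with $z^\alpha$ dividing $S^k$. By telescoping, $1-\omega$ and $\omega-|S^k|^2$ belong to $\cA$. Finally,
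\[
|p|^2-|S^kq|^2=\omega(|p|^2-|q|^2)+(1-\omega)|p|^2+(\omega-|S^k|^2)|q|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\phi=\tp/p$ in lowest terms. After multiplying $\phi$ by a monomial, we may assume that the reflection is taken at degree $(n,n,n)$ with $n\ge1$. Throughout, $\{i,j,l\}=\{1,2,3\}$ and
\[
F=\bigl(p(z)\overline{p(w)}-\tp(z)\overline{\tp(w)}\bigr)I_N,\qquad \delta_j=1-z_j\bar w_j,
\]
where $N$ is chosen in Lemma \ref{module}.

We work on $X=(\PP)^3$. Polynomials of degree at most $(m,m,m)$ are sections of $\cO(m)$, and twisting by $-e_j$ lowers the degree in $z_j$ by one. Local sections are reflected by the same formula as polynomials. The involution $\sigma(z)=1/\bar z$ makes $X$ the complexification of a real variety whose real points form $\T^3$. Line bundles are trivialized tacitly in local statements. By faithful flatness, membership in a module may be tested with either algebraic or holomorphic germs.

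Since $p(0)\ne0$, the sections $p,\tp$ have no common factor at infinity. They generate the ideal sheaf $\cI$ of a complete intersection curve $\Gamma$. A \emph{$j$-line} is a line in $\Gamma$ along which only $z_j$ varies. It is \emph{real} if its two fixed coordinates lie in $\T$.

For $\tau\in\T$, the restriction of $p$ to the plane $z_l=\tau$ is not identically zero, since otherwise $z_l-\tau$ would divide both $p$ and $\tp$. By Hurwitz's theorem it has no zeros in $\D^2$. Using $\sigma$ for the first statement below, and Hurwitz's theorem again for the second, we obtain:
\begin{itemize}
\item[(L1)] Every $j$-line in a plane $z_l=\tau\in\T$ is real.
\item[(L2)] A zero of $p$ in $\cD^3$ has at least two coordinates in $\T$.
\end{itemize}

\subsection*{Half of the curve}

\begin{lemma}\label{module}
For some $N\ge1$ there is a coherent sheaf $J$, with $\cI\cO^N\subset J\subset\cO^N$, such that:
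\begin{itemize}
\item[(a)] $J$ is invariant under reflection, and $g^th\in\cI$ for all $g,h\in J$.
\item[(b)] At each generic point of $\Gamma$, the length of $\cO^N/J$ is $N/2$ times the length of $\cO/\cI$.
\item[(c)] $\cO^N/J$ has no nonzero local sections with finite support. Hence the stalks of $J$ have projective dimension at most one.
\end{itemize}
\end{lemma}

\begin{proof}
We construct $J$ over $\R$ and then complexify. Let $(G,\fm,\kappa)$ be the local ring of the real scheme $\Gamma$ at a generic point. It is Artinian and Gorenstein. Choose an ideal $\fa$ maximal subject to $\fa^2=0$, and let $\fb$ be its annihilator. Then $\fa$ is the annihilator of $\fb$, and their lengths add up to that of $G$.

We have $\fm\fb\subset\fa$. Otherwise take the largest $r\ge1$ with $\fm^r\fb\not\subset\fa$. Then $(\fm^r\fb)^2\subset\fa\fb=0$, so $\fa+\fm^r\fb$ contradicts maximality. Multiplication therefore defines a nondegenerate form $\beta$ on the $\kappa$-vector space $\fb/\fa$, with values in the socle of $G$, which we identify with $\kappa$.

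We claim that $\beta$ has signature zero at every ordering of $\kappa$. Choose real (Cayley) coordinates $(t,x,y)$ in which our component is not at infinity and $t$ is nonconstant on it. In these coordinates $\cI$ is generated by the real and imaginary parts $p_1,p_2$ of the transform of $p$.

First fix $t\in\R$ and a real zero of $(p_1,p_2)$ with finite dimensional local algebra. Let $\gamma$ be a small loop around the corresponding point of $\T^2$. The loops $r\gamma$, $0\le r\le1$, avoid the zeros of the restriction of $p$, so the local degree of $(p_1,p_2)$ is zero. By Theorem \ref{el}, the form on the local algebra has signature zero. The dimensions of these algebras are bounded, so Tarski's principle gives the same conclusion over any real closed extension of $\R$.

Now let $\kappa'$ be a real closure of $\kappa$, and lift $\kappa$ to a coefficient field of $G$ containing $\R(t)$. Then $G\otimes_\kappa\kappa'$ is one of the local algebras just considered. In it, $\fa$ spans an isotropic subspace whose orthogonal complement is spanned by $\fb$. Its signature is therefore, up to sign, that of $\beta$. This proves the claim.

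By Theorem \ref{pfister}, for some $N$ common to all components, $(\fb/\fa)^N$ has a totally isotropic subspace of half its dimension. The preimage $\Lambda\subset G^N$ is a totally isotropic submodule of half the length of $G^N$. Let $J$ be the kernel of $\cO^N\to\bigoplus G^N/\Lambda$, the sum running over the generic points. Then (b) and the first part of (c) hold by construction, and the second part of (c) is the Auslander-Buchsbaum formula. Part (a) holds because $\Gamma$ has no embedded points.
\end{proof}

\subsection*{One-variable slices}

Fix $j$, and let $\pi:X\to Y=(\PP)^2$ forget $z_j$. Let $Y^\circ$ be $Y$ minus the finitely many images of $j$-lines. Put
\[
P=\pi_*\cO(n-e_j),\qquad V_j=\pi_*J(n-e_j)\subset P^N.
\]
Sections of $P$ are polynomials in $z_j$ of degree less than $n$. Let $\operatorname{Res}$ be the resultant of $p$ and $\tp$ in $z_j$. Over a point of $\T^2$ where $\operatorname{Res}\ne0$, the polynomial $p$ has no zeros with $|z_j|\le1$, and we define
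\[
[h,g]=\frac1{2\pi\sqrt{-1}}\int_\T\frac{g^th}{p\tp}\,dz_j,\qquad
\langle h,g\rangle=[h,\tilde g]=\int_\T\frac{g^*h}{|p|^2}\,\frac{|dz_j|}{2\pi}.
\]
Suppose the columns of $E$ form an orthonormal basis of the fiber of $P^N$ there. The classical Christoffel-Darboux formula (see \cite[Section 3]{Kn24}) says that on this fiber
\begin{equation}\label{cd}
F=\delta_jE(z)E(w)^*.
\end{equation}
In particular, the Gram matrix of $[\ ,\ ]$ on $P$ is inverse to the B\'ezout matrix of $p,\tp$, up to sign. So $[\ ,\ ]$ extends rationally to $Y$, and its determinant on $P^N$ is $\pm\operatorname{Res}^{-N}$.

\begin{lemma}\label{one}
The form $[\ ,\ ]$ is holomorphic on $V_j$. Over $Y^\circ$, the sheaf $V_j$ is locally free of rank $Nn$, the form is nondegenerate at each point, and $V_j$ together with $\cI\cO^N$ generates $J$.
\end{lemma}

\begin{proof}
Let $h,g$ be local sections of $V_j$ and put $u=g^th$. Both $u$ and $z_ju$ are sections of $\cI$ of degree at most $2n-1$ in $z_j$. Consider the Koszul sequence, with twists in $z_j$ only:
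\[
0\to\cO(-1)\to\cO(n-1)^2\to\cI(2n-1)\to0.
\]
Since $R^1\pi_*\cO(-1)=0$, we can write $u=ap+b\tp$ and $z_ju=a'p+b'\tp$, where $a,b,a',b'$ are holomorphic and of degree less than $n$ in $z_j$. Then
\[
z_ja-a'=c\tp,\qquad z_jb-b'=-cp
\]
for a meromorphic $c$ independent of $z_j$. A pole of $c$ would give a surface in $\Gamma$, so $c$ is holomorphic. The integral of $b/p$ over $\T$ is zero, and that of $a/\tp$ is found from the residue at infinity. The result is $[h,g]=c$.

Near a point of $Y^\circ$, a M\"obius change in $z_j$ turns one of $p,\tp$ into a unit times a monic polynomial of degree $n$. So $P$ maps onto $\pi_*(\cO/\cI)$. This gives the statement about generation, and also $P^N/V_j\cong\pi_*(\cO^N/J)$. The latter has positive depth by Lemma \ref{module}(c), so $V_j$ is locally free of rank $Nn$.

Along an irreducible curve in $Y$, the order $r$ of $\operatorname{Res}$ is the length of $\pi_*(\cO/\cI)$. By Lemma \ref{module}(b), the determinant of the inclusion $V_j\to P^N$ has order $Nr/2$. The Gram determinant on $V_j$ therefore has order $2(Nr/2)-Nr=0$.
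\end{proof}

Define $J_j\subset J$ to be generated by $V_j$ and $\cI\cO^N$ near the real $j$-lines, and to equal $J$ elsewhere. By Lemma \ref{one}, this is a coherent algebraic sheaf. It is invariant under reflection.

For submodules $M,M'$ of $\cO^N$, let $M\boxtimes M'$ be the module of matrix functions of $(z,\bar w)$ generated by the products $h(z)g(w)^*$ with $h\in M$, $g\in M'$. It is isomorphic to the external tensor product of $M$ and the conjugate of $M'$. Put
\[
\cH=J\boxtimes J,\qquad \cH_j=J_j\boxtimes J_j,\qquad \cN=\sum_{j=1}^3\delta_j\cH_j.
\]
Note that $F\in\cH_j$ for every $j$.

\subsection*{Two-variable slices}

\begin{lemma}\label{two}
Fix $l$ and $\tau\in\T$. There are $N\times Nn$ matrices $E_i,E_j$, polynomial in $z_i,z_j$ and holomorphic for $z_l$ near $\tau$, such that for $z_l,w_l$ near $\tau$:
\begin{itemize}
\item[(a)] The columns of $E_i$ and of $E_j$ are orthonormal bases of $V_i$ and of $V_j$.
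\item[(b)] $F=\delta_iE_i(z)E_i(w)^*+\delta_jE_j(z)E_j(w)^*+\delta_lL$ with $L\in\cH$.
\item[(c)] $J=J_i+J_j$ at each point of $\T^3$ with $z_l=\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the field of meromorphic germs in $z_l$ at $\tau$. A germ that is positive on a punctured arc of $\T$ about $\tau$ is the square of a germ that is real there. So the Gram-Schmidt process works over $\mathbb K$.

\emph{Step 1: the bases.} Let $W_j$ be the space of sections of $J(n-e_j)$ on the generic fiber of the map $z\mapsto z_l$, with scalars extended to $\mathbb K$. That fiber meets $\Gamma$ in a scheme of length $2n^2$, so Lemma \ref{module}(b) gives
\[
\dim W_j\ge Nn(n+1)-Nn^2=Nn.
\]
For $h,g\in W_j$, Lemma \ref{one} shows that $\langle h,g\rangle=[h,\tilde g]$ is holomorphic in $z_i\in\PP$, hence independent of $z_i$. It is thus a positive definite form on $W_j$ with values in $\mathbb K$. Let the columns of $E_j$ be an orthonormal basis. They stay orthonormal on one-variable slices, so there are exactly $Nn$ of them and \eqref{cd} holds. By \eqref{cd} their coefficients are bounded on the arc, hence holomorphic at $\tau$. Define $E_i$ in the same way.

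\emph{Step 2: a lurking isometry.} Suppose $h$ is a section of $J(n-e_i-e_j)$ over $\mathbb K$. Then $h$ and $z_ih$ both lie in $W_j$, so $\langle z_ih,h\rangle=z_i\langle h,h\rangle$ is independent of $z_i$. Hence $h=0$.

For $z_l=w_l\in\T$, formula \eqref{cd} shows that $F-\delta_iE_iE_i^*-\delta_jE_jE_j^*$ is divisible by $\delta_i\delta_j$. For generic $w_i,w_j$, the factor $\delta_i\delta_j$ has no zeros on the generic fiber of $\Gamma$. The columns of the quotient are then sections of $J(n-e_i-e_j)$, so they vanish. In terms of
\[
\Phi=(pI,\ z_iE_i,\ z_jE_j),\qquad \Psi=(\tp I,\ E_i,\ E_j),
\]
this says $\Phi(z)\Phi(w)^*=\Psi(z)\Psi(w)^*$ for $z_l=w_l\in\T$. The coefficient rows of $\Phi$ and $\Psi$ thus have the same Gram matrix. By Gram-Schmidt there is a matrix $U$ over $\mathbb K$, unitary on the arc, with $\Phi U=\Psi$. Being bounded on the arc, $U$ is holomorphic at $\tau$. This gives the identity in (b) with
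\[
L=\Phi(z)\,\frac{I-U(z_l)U(w_l)^*}{1-z_l\bar w_l}\,\Phi(w)^*,
\]
and $L\in\cH$ will follow from (a). Writing $E=(E_i,E_j)$, $Z=z_iI\oplus z_jI$ and $U=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$, we have
\begin{equation}\label{pencil}
\tp I=pA+EZC,\qquad E(I-ZD)=pB.
\end{equation}

\emph{Step 3: proof of (a).} Over $Y^\circ$, write $E_j=E'Q$, where $E'$ is a local basis of $V_j$. The only possible pole of $Q$ is along $z_l=\tau$. On the torus the Gram matrix of $E'$ is positive definite by Lemma \ref{one}, so $Q$ is bounded there. Hence there is no pole, and orthonormality makes $Q$ invertible. So (a) holds over $Y^\circ$, and likewise for $E_i$.

It remains to treat $j$-lines in the plane $z_l=\tau$. By \eqref{pencil},
\[
E_j(I-z_jD_{jj})=pB_j+z_iE_iD_{ij}.
\]
At a general point of such a line, the columns on the right lie in $J$ and $I-z_jD_{jj}$ is invertible. So the columns of $E_j$ lie in $J$ off a finite set, hence everywhere by Lemma \ref{module}(c). By Hartogs' theorem they generate $V_j$ at the remaining points of $Y$ as well. The same applies to $E_i$.

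\emph{Step 4: proof of (c).} At the given point, let $J'\subset J_i+J_j$ be generated by the columns of $(pI,E)$. By \eqref{pencil}, it contains $\cI\cO^N$. By Lemma \ref{one}, $J/J'$ is supported where an $i$-line meets a $j$-line, so it has finite length. It suffices to show that $J'$ has projective dimension at most one, since $\cO^N/J'$ then has positive depth and $J=J'$.

The columns of $M=\left[\begin{smallmatrix}B\\ZD-I\end{smallmatrix}\right]$ are relations among the generators of $J'$. Let $D'$ be the lower right block of $U^{-1}$. If $Mv=0$ at some point, with $v\ne0$, then $v=ZDv=D'Dv$. So $\det(I-ZD)$ and $\det(D'-Z)$ both vanish there. On the other hand, \eqref{pencil} gives
\[
\Bigl(\frac{\tp}{p}\Bigr)^N\det(I-ZD)
=\det\begin{bmatrix}A&B\\-ZC&I-ZD\end{bmatrix}
=\det U\,\det(D'-Z).
\]
For fixed $z_l\ne\tau$ near $\tau$, the sections $p^N,\tp^N$ are coprime of bidegree $(Nn,Nn)$. The two determinants have at most this bidegree, so they are coprime too. For $z_l=\tau$, the first determinant is not identically zero. Hence $M$ has full column rank outside codimension two.

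The cokernel of $M$ therefore has projective dimension at most one and is locally free in codimension one, so it is torsion free. It has rank $N$ and maps onto $J'$, so it is isomorphic to $J'$.
\end{proof}

By (L1) and Lemmas \ref{one} and \ref{two}(a),
\begin{equation}\label{gen}
\text{the columns of $E_j$, $pI$, $\tp I$ generate $J_j$ along the plane $z_l=\tau$.}
\end{equation}

\subsection*{Fitting the slices together}

\begin{lemma}\label{koszul}
At any point $(z,\bar w)$, the $\delta_j$ that vanish there form a regular sequence on $\cH$, in any order. If all three vanish, then $\cH/\sum\delta_j\cH$ has positive depth.
\end{lemma}

\begin{proof}
A local resolution $0\to\cO^r\to\cO^s\to J\to0$ gives an exact sequence
\[
0\to(\cO\boxtimes J)^r\to(\cO\boxtimes J)^s\to\cH\to0.
\]
The vanishing $\delta_j$ are regular on $\cO\boxtimes J$, since dividing by them just eliminates the corresponding variables $z_j$. The quotient $\widehat J$ is a torsion free module on the submanifold they define. The induced map $\widehat J^r\to\widehat J^s$ is generically injective, hence injective. So the first Koszul homology of $\cH$ vanishes, which proves regularity. If all three vanish, then $\widehat J$ has depth at least two, and the cokernel has depth at least one.
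\end{proof}

Let $\zeta\in\cD^3$ with $|\zeta_2|=|\zeta_3|=1$. Take $E_1,E_2$ from Lemma \ref{two} with $l=3$, $\tau=\zeta_3$, and take $E_3$ from the same lemma with $l=2$, $\tau=\zeta_2$. Put $K_j=E_j(z)E_j(w)^*$. We write $\fm$ for the maximal ideal at $\zeta$ or at $(\zeta,\bar\zeta)$, as appropriate.

\begin{lemma}\label{local}
At $(\zeta,\bar\zeta)$ we have $F-\sum_j\delta_jK_j\in\fm\cN$.
\end{lemma}

\begin{proof}
Call the difference $F'$. Suppose $|\zeta_i|=|\zeta_l|=1$. Two orthonormal bases of $V_j$ near $(\zeta_i,\zeta_l)$ differ by a holomorphic matrix $Q(z_i,z_l)$ that is unitary on the torus. The entries of $Q(z)Q(w)^*-I$ lie in the ideal $(\delta_i,\delta_l)$. So the two resulting versions of $K_j$ differ by an element of $\delta_i\cH_j+\delta_l\cH_j$. Lemma \ref{two}(b) with $l=3$ and $l=2$ now gives
\begin{equation}\label{first}
F'=\delta_3(L-K_3),\qquad F'\in\delta_1\delta_3H_1+\delta_2\cH,
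\end{equation}
for some $L\in\cH$ and $H_1\in\cH_1$. By Lemma \ref{koszul}, $F'-\delta_1\delta_3H_1\in\delta_2\delta_3\cH$. If $|\zeta_1|<1$, then $\zeta$ lies on no real $2$-line. So $\cH=\cH_2$ and we are done.

Now let $\zeta\in\T^3$. Lemma \ref{two}(b) with $l=1$ gives $F'\in\delta_2\delta_3H_2+\delta_1\cH$ for some $H_2\in\cH_2+\cH_3$. Then $F'-\delta_1\delta_3H_1-\delta_2\delta_3H_2$ lies in $\delta_l\cH$ for every $l$, hence in $\delta_1\delta_2\delta_3\cH$. It remains to prove
\begin{equation}\label{triple}
\delta_1\delta_2\delta_3\cH\subset\fm\cN.
\end{equation}
This is immediate unless three real lines meet at $\zeta$. The following argument covers every case.

Let $\mathcal G$ be the module of those $H\in\cH$ with $\delta_1\delta_2\delta_3H\in\fm\cN$. It contains each $\cH_j$, and every $H$ with $\delta_3H\in\cH_1+\cH_2$. Define
\[
T_1=\{u\in J_1:(z_3-\zeta_3)u\in J_2\},\qquad
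T_2=\{u\in J_2:(z_3-\zeta_3)u\in J_1\}.
\]
Since $\delta_3$ lies in the ideal $(z_3-\zeta_3,\bar w_3-\bar\zeta_3)$, the module $\mathcal G$ contains $T_1\boxtimes T_2$ and $T_2\boxtimes T_1$. Since $J=J_i+J_j$, it also contains $J\boxtimes(J_i\cap J_j)$ and $(J_i\cap J_j)\boxtimes J$. So \eqref{triple} follows once we show
\begin{equation}\label{span}
J=T_1+T_2+\sum_{i<j}J_i\cap J_j.
\end{equation}

By Nakayama's lemma, it suffices to show that a linear functional $\lambda$ on $J/\fm J$ which annihilates the right side of \eqref{span} is zero. Let $J_j^\perp$ be the annihilator of $J_j$ in $(J/\fm J)^*$. From $J=J_i+J_j$ we get $J_i^\perp\cap J_j^\perp=0$ and $J/(J_i\cap J_j)\cong J/J_i\oplus J/J_j$. Hence $\lambda\in J_i^\perp+J_j^\perp$ for each pair, and we may write
\[
\lambda=\lambda_1+\lambda_2,\qquad \lambda_1=\mu_2+\mu_3,\qquad \lambda_j,\mu_j\in J_j^\perp.
\]

Consider the map $\cH\to J$ that sets $w=\zeta$ in scalar coefficients and sends $h(z)g(w)^*$ to $\overline{\mu_2(g)}\,h$. It annihilates $F$ and $K_2$. Apply it to $F=\delta_1K_1+\delta_2K_2+\delta_3L$. We find that the image $u$ of $L$ satisfies $(z_3-\zeta_3)u\in J_1$. Also, \eqref{first} and Lemma \ref{koszul} give $L-K_3\in\delta_1\cH+\delta_2\cH$. So, if $v_a$ are the columns of $E_3$,
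\[
u\equiv\sum_a\overline{\mu_2(v_a)}\,v_a\pmod{\fm J}.
\]
Write $u=u_1+u_2$ with $u_j\in J_j$. Then $u_2\in T_2$, and therefore
\[
0=\lambda(u_2)=\lambda_1(u_2)=\lambda_1(u)=\sum_a|\mu_2(v_a)|^2.
\]
By \eqref{gen}, $\mu_2\in J_2^\perp\cap J_3^\perp=0$. Hence $\lambda_1=\mu_3\in J_1^\perp\cap J_3^\perp=0$. Exchanging the indices $1$ and $2$ gives $\lambda_2=0$.
\end{proof}

\begin{lemma}\label{member}
$F\in\cN$ at every point $(z,\bar w)$.
\end{lemma}

\begin{proof}
If some $\delta_j$ is nonzero at the point, use $F\in\cH_j$. Otherwise $w=\sigma(z)$. The case $z\in\T^3$ is covered by Lemma \ref{local}. If $z\notin\T^3$ lies on a real $j$-line, then $\cH_l=\cH$ at the point, and Lemma \ref{two}(b) applies.

At all remaining points $\cN=\sum\delta_j\cH$. The class of $F$ in $\cH/\sum\delta_j\cH$ is a section of a coherent algebraic sheaf on $\{w=\sigma(z)\}\cong X$. By Lemma \ref{two}(b), it vanishes near each plane $z_l=1$. Every curve in $X$ meets one of these planes, so the support of the section is finite. By Lemma \ref{koszul}, the section is zero.
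\end{proof}

\subsection*{Conclusion of the proof}

Use Section 3 with $e=d=3$. Choose $m$ so that each $J_j(m)$ is generated by its global sections, and let the $h_{ja}$ be a basis of those sections. The stalks of $\mathsf N$ are then those of $\cN$, so $F/\Omega^n\in\mathsf N$ by Lemma \ref{member}.

Averaging three telescoping sums gives $1-|S|^2=\sum a_j\delta_j$ for $w=z$, where
\[
a_j=\tfrac13\bigl(1+|z_{j-1}|^2+|z_{j-1}z_{j-2}|^2\bigr)
\]
and indices are taken modulo $3$. Thus
\begin{equation}\label{slack}
(|p|^2-|S\tp|^2)I=\frac{1+|S|^2}2F+\sum_j\frac{a_j}2\,\delta_j(|p|^2+|\tp|^2)I.
\end{equation}
It follows that $f=(|p|^2-|S\tp|^2)I/\Omega^{n+1}$ belongs to $\mathsf N$. By Lemmas \ref{states} and \ref{absorb} and Theorem \ref{cone}, it suffices to prove $\ell(f)>0$ for every local state $\ell$.

A local state at $\zeta$ factors through $\cN/\fm\cN$ at $(\zeta,\bar\zeta)$. It defines positive semi-definite forms $\ell(\delta_jhg^*)$ on the spaces $J_j/\fm J_j$, and these forms are not all zero.

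Suppose $|\zeta_i|<1<|\zeta_j|$ for some $i,j$. Then $\cH_i=\cH_j=\cH=\cN$ at this point, and $\ell(hh^*)$ is both non-negative and non-positive for every $h\in J$. So there is no local state at $\zeta$. Next, the map $H\mapsto-(H\circ\sigma)^t$ preserves $\mathsf N$ and $\mathsf C$, fixes $f$, and exchanges local states at $\zeta$ and $\sigma(\zeta)$. We may therefore assume $\zeta\in\cD^3$.

If at most one coordinate of $\zeta$ lies in $\T$, then $p(\zeta)\ne0$ by (L2). In this case $\cN$ consists of all matrices, and $\ell$ is a nonzero positive functional of the value at $\zeta$. Since $|\tp(\zeta)|\le|p(\zeta)|$ and $|S(\zeta)|<1$, we get $\ell(f)>0$.

Otherwise Lemma \ref{local} applies after permuting the variables. Together with \eqref{slack}, it expresses $\ell(f)$ as a combination, with positive coefficients, of the numbers $\ell(\delta_jhh^*)$. Here $j=1,2,3$, and $h$ runs over all columns of $E_j$, $pI$ and $\tp I$. These columns generate $J_j$ by \eqref{gen}, so $\ell(f)>0$. This proves Theorem \ref{main}. \qed

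\section{Proofs of Corollary \ref{finite} and Theorem \ref{regular}}

\begin{proof}[Proof of Corollary \ref{finite}]
Applying a disk automorphism to each variable preserves both rational inner functions and the Agler norm. Polynomials have finite Agler norm, and the norm is submultiplicative. So Theorem \ref{main} shows that for each $a\in\D$ there is a $k$ such that $g_a\phi$ has finite Agler norm, where $g_a=\prod_j(z_j-a)^k$. For four distinct values of $a$, the $g_a$ have no common zero in $\C^3$. By the Nullstellensatz, $1=\sum h_ag_a$ with polynomials $h_a$. Hence $\phi=\sum h_ag_a\phi$ has finite Agler norm.
\end{proof}

For Theorem \ref{regular}, put $e=d-2$ and $y=(z_{d-1},z_d)$, and write $\delta_j=1-|z_j|^2$. Let $\cP$ be the space of polynomials in $y$ of degree at most $\nu=(n_{d-1},n_d)$. For $j>e$, let $\cP_j$ be the subspace in which the degree in $z_j$ is less than $n_j$. Let $\mathcal K$ be the cone generated by the $\delta_j|h|^2$ with $j>e$ and $h\in\cP_j$. Elements of $\cP$ are reflected at degree $\nu$.

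\begin{lemma}\label{strict}
Let $q\in\cP$ have no zeros on $\cD^2$. Let $\ell$ be a Hermitian functional on the span of $\{h\bar g:h,g\in\cP\}$ that is non-negative on $\mathcal K$.
\begin{itemize}
\item[(a)] If $\ell(|q|^2-|\tilde q|^2)\le0$, then $\ell$ vanishes on $\mathcal K$.
\item[(b)] If $\ell(|h|^2)\ge0$ for all $h\in\cP$ and $\ell(|q|^2)=0$, then $\ell=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By And\^o's theorem and Theorem \ref{cone}, the Hermitian form $h\mapsto\ell(|h|^2-|\tilde h|^2)$ is non-negative near $q$. It vanishes at $q$, so it is positive semi-definite. It changes sign under $h\mapsto\tilde h$, so it is zero. Taking $h=1$ and telescoping $1-|y^\nu|^2$ in all possible ways gives $\ell(\delta_j|y^\alpha|^2)=0$ for every $y^\alpha\in\cP_j$. A positive semi-definite matrix with zero diagonal is zero, which proves (a).

(b) The case $\nu=0$ is trivial, so assume, say, $n_d\ge1$. By (a), $\ell(y^\alpha\bar y^\beta)$ depends only on $\alpha-\beta$, and $\ell(|\tilde q|^2)=0$. Define
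\[
\ell'(y^\alpha\bar y^\beta)=-(\alpha_d+\beta_d)\,\ell(y^\alpha\bar y^\beta).
\]
Then $\ell'(\delta_d|h|^2)=2\ell(|h|^2)$ and $\ell'(\delta_{d-1}|h|^2)=0$, so $\ell'\ge0$ on $\mathcal K$. By Cauchy-Schwarz, $\ell'(|q|^2)=\ell'(|\tilde q|^2)=0$. Applying (a) to $\ell'$ gives $\ell(1)=0$. So the matrix of $\ell$ has zero diagonal, and $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
We may assume $n_1=\dots=n_e=n\ge1$. Use Section 3 with $N=1$ and $m=0$. Let the $h_{ja}$ be the monomials in $\cP$ for $j\le e$, and those in $\cP_j$ for $j>e$.

Since $|p|^2-|\tp|^2$ vanishes on $\T^d$, successive division by the $\delta_j$ gives $|p|^2-|\tp|^2=\sum\delta_jK_j$. Here $K_j$ is Hermitian, of degree at most $\mathbf n-e_j$ in $z$ and in $\bar z$. Averaging telescoping sums gives $1-|S|^2=\sum_{j\le e}c_j\delta_j$ with $c_j\ge1/e$. For $a\ge1$ put
\[
F_a=|p|^2-|S^a\tp|^2
=|S|^{2a}\sum_{j=1}^d\delta_jK_j+\Bigl(\sum_{r<a}|S|^{2r}\Bigr)\sum_{j\le e}c_j\delta_j|p|^2.
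\]
Then $F_a/\Omega^{n+a}\in\mathsf N$. By Lemmas \ref{states} and \ref{absorb}, it suffices to find one $a$ for which all local states are positive on this element. As in Section 4, there are no local states at points with $|\xi_i|<1<|\xi_j|$, and reflection in all $d$ variables reduces us to points $\xi\in\cD^e$. There we may ignore the denominators.

A local state $\ell$ at $\xi$ gives positive semi-definite forms $\ell_j=\ell(\delta_j\,\cdot)$, on $\cP$ for $j\le e$ and on $\cP_j$ for $j>e$. We normalize the sum of their traces to be one. They satisfy
\begin{equation}\label{compat}
\ell_j(\delta_i|h|^2)=(1-|\xi_j|^2)\,\ell_i(|h|^2)\qquad(j\le e<i,\ h\in\cP_i).
\end{equation}

Suppose that for every $a$ some such state has $\ell(F_a)\le0$. Since $\sum_{r<a}s^r\ge\max(1,as^a)$ for $0\le s\le1$, we get
\[
\sum_{j\le e}\ell_j(|p(\xi,\cdot)|^2)=O(1/a).
\]
Moreover, $\sum_j\ell_j(K_j(\xi,\cdot))\le0$ whenever $S(\xi)\ne0$. Pass to a subsequence along which $\xi$ and the $\ell_j$ converge, and keep the same notation for the limits.

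By \eqref{compat} and Lemma \ref{strict}(b), $\ell_j=0$ for $j\le e$. If some $|\xi_j|<1$, then \eqref{compat} gives $\ell_{d-1}=\ell_d=0$. If $\xi\in\T^e$, put $q=p(\xi,\cdot)$. The limit functional on the span of $\mathcal K$ is non-positive on $|q|^2-|\tilde q|^2$. Extending it arbitrarily and applying Lemma \ref{strict}(a) again gives $\ell_{d-1}=\ell_d=0$. Both cases contradict the normalization.
\end{proof}

\section{Constructing the examples}

We follow the suggestion in \cite{Kn11b} of using trigonometric polynomials that lack low degree sums of squares decompositions. The rescaling is in the spirit of \cite{Sch05}. The Motzkin form
\[
M(x_1,x_2,u)=x_1^4x_2^2+x_1^2x_2^4+u^6-3x_1^2x_2^2u^2
\]
satisfies $0\le M\le3$ on $[-1,1]^3$, and $M(x_1,x_2,1)$ is not a sum of squares of real polynomials \cite{Rez}. For $0<u\le1$, define a trigonometric polynomial of degree $(2,2)$ by
\[
t_u(z_1,z_2)=\tfrac13M\bigl(\sin\tfrac{\theta_1}2,\sin\tfrac{\theta_2}2,u\bigr),\qquad \theta_j=\arg z_j.
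\]
The polynomial $b_u=z_1^2z_2^2(1-t_u)$ is bounded by one on $\cD^2$. Hence $p_u=1-z_3b_u$ has no zeros in $\D^3$. Its degree is $(4,4,1)$, and $\tp_u=z_1^4z_2^4z_3-b_u$.

\begin{lemma}\label{motzkin}
There is no $k$ such that $(z_1z_2z_3)^k\tp_u/p_u$ is in the Schur-Agler class for all $0<u\le1$.
\end{lemma}

\begin{proof}
Suppose there is. Restrict the decomposition from Theorem \ref{cone} to $(z_1,z_2)\in\T^2$, where $|p_u|^2-|\tp_u|^2=(1-|z_3|^2)(1-|b_u|^2)$. Dividing by $1-|z_3|^2$ gives
\[
SOS_3=1-|b_u|^2+k|p_u|^2\quad\text{on }\T^3.
\]
Set $z_3=\bar z_1^2\bar z_2^2$, so that $p_u=t_u$. Then $2t_u+(k-1)t_u^2$ is a sum of squared moduli of trigonometric polynomials of degree at most $D$ in each variable, with $D$ independent of $u$.

Substitute $\tan(\theta_j/2)=ux_j$ and multiply by $u^{-6}\prod_j(1+u^2x_j^2)^{2D}$. The result is a sum of squares of real polynomials in $x_1,x_2$ of bounded degree. It converges pointwise to $\frac23M(x_1,x_2,1)$ as $u\to0$. Sums of squares of bounded degree form a closed cone, so we have a contradiction.
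\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
For (b), fix $k$ and choose $u$ for which $(z_1z_2z_3)^k\tp_u/p_u$ is not in the Schur-Agler class. The class is closed under locally uniform limits, so $p=1-rz_3b_u$ works for $r<1$ close to one.

For (a), substitute $u^2=(2-z_4-z_4^{-1})/4$ in $t_u$. This gives a trigonometric polynomial $t(z_1,z_2,z_4)$ of degree $(2,2,3)$ with $0\le t\le1$. The polynomial
\[
p=1-z_1^2z_2^2z_3z_4^3(1-t)
\]
has no zeros in $\D^4$. Regard it as a polynomial in $d\ge4$ variables, and suppose $z^\alpha\tp/p$ is in the Schur-Agler class. In its decomposition, fix $z_4,\dots,z_d$ in $\T$ and rotate $z_3$. As $z_4$ varies we obtain every $p_u$. So $(z_1z_2z_3)^k\tp_u/p_u$ is in the Schur-Agler class for all $u$, with $k=\max_j\alpha_j$. This contradicts Lemma \ref{motzkin}.
\end{proof}

\end{document}
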